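\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cs}{C_{\Sigma}}
\newcommand{\Csy}{C_{\mathrm{sym}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{d_H}
\DeclareMathOperator{\artanh}{artanh}

\title[An opposite-order converse and a graph construction]{An Opposite-Order
Coupling Converse and a Graph Construction for Uniquely Decodable Code Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

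\subjclass[2020]{94A40, 94B65, 05D05}
\keywords{Binary adder channel, zero-error capacity, uniquely decodable code pairs,
couplings, distance distribution, forests, Eulerian orientations}

\begin{abstract}
We show that the largest sum rate of uniquely decodable code pairs lies between
$1.32045$ and $1.46019$. The previous bounds were $1.31863\ldots$ and
$1.48006\ldots$. The upper bound follows from a sharp inequality for the
distances between two arbitrary subsets of the cube, proved by coupling two
words whose coordinates are read in opposite orders. It is exactly the best
bound implied by van Tilborg's inequalities. The lower bound comes from placing
copies of a short code on the edges of a regular graph of large girth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In the two-user binary adder channel, each sender transmits a binary word and
the receiver sees the sum of the two words over the integers. Both messages can
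always be recovered exactly when no two pairs of codewords have the same sum.
Two codebooks with this property form a uniquely decodable code pair. The
largest exponential growth rate of the product of their sizes is the zero-error
sum capacity $\Cs$, and determining it has been an open problem since 1969.

\subsection{Background and related work}

Lindstr\"om~\cite{Lindstrom} proved that\footnote{Entropies are in bits, $\log$
is the binary logarithm, and $\ln$ is the natural one.}
$\frac12\log6\le\Cs\le\frac32$. His construction was improved several times,
among others by Coebergh van den Braak and van Tilborg~\cite{CT} and by Mattas
and \"Osterg\aa rd~\cite{MO}, whose code of length six has rate
$\frac16\log240=1.31781\ldots$. Balogh, Nguyen, \"Osterg\aa rd, White, and
Wigal~\cite{BNOWW} reached $1.31844\ldots$ by gluing a power of that code to a
complemented copy. Yu~\cite{Yu} weighted the coordinates in the gluing and
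reached $1.31863\ldots$.

The upper bound $3/2$ stood until 2026. Zhang~\cite{Zhang} lowered it to about
$1.4884$ by restricting to pairs of codewords that disagree on a chosen set of
coordinates, and then applying a conditional entropy bound of Ordentlich and
Shayevitz~\cite{OS}. Yu~\cite{Yu} iterated the restriction and obtained
$1.48006\ldots$. As far as we know, the two bounds of~\cite{Yu} are the best
earlier ones.

A different line of work starts from van Tilborg's bound~\cite{vT} on the number
of pairs of codewords at each Hamming distance. Austrin, Kaski, Koivisto, and
Nederlof~\cite{AKKN} combined that bound with reverse small-set expansion, and
their result was sharpened in~\cite{OPS,YAC}. These arguments are effective when
one user has rate close to one, and they do not lower the sum-rate bound $3/2$.
Our converse belongs to this line. The difference is that we estimate small and
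large distances together, and the resulting two-sided inequality is sharp at
all rates.

\subsection{Main results and proof strategy}

Let $h$ be the binary entropy function and put $L(q):=h(q)+1-q$. For
$|q-\frac12|\le\min\{r,1-r\}$, define
\begin{equation}\label{eq:G}
G(r,q):=H\!\left(\frac{q+r-\frac12}{2},\ \frac{q-r+\frac12}{2},\
\frac{r-q+\frac12}{2},\ \frac{\frac32-q-r}{2}\right).
\end{equation}
This is the joint entropy of a fair bit and a $\operatorname{Bernoulli}(r)$ bit
that disagree with probability $q$. The distance enumerator of two sets
$A,B\subseteq\{0,1\}^n$ is
\[
W(t):=\sum_{a\in A}\sum_{b\in B}t^{\dist(a,b)}.
\]
Our first result makes no assumption about decodability.

\begin{theorem}[Two-sided distance inequality]\label{thm:distance}
Let $0\le r\le\frac12$, and let $A,B\subseteq\{0,1\}^n$ satisfy
$|A||B|\ge2^{n(1+h(r))}$. Then, for every $t\ge1$,
\begin{equation}\label{eq:distance}
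\frac1{2n}\log\bigl(W(t)W(1/t)\bigr)\ \ge\
\max_{|q-\frac12|\le r}\Bigl\{G(r,q)+\bigl(q-\tfrac12\bigr)\log t\Bigr\}.
\end{equation}
For every $r$ and $t$, the right side is asymptotically best possible.
\end{theorem}

To apply it to codes, define
\begin{equation}\label{eq:rstar}
r_*:=\sup\Bigl\{r\in[0,\tfrac12):\ G(r,q)\le L(q)
\text{ for all }q\in[\tfrac12,\tfrac12+r]\Bigr\}.
\end{equation}
Write $\Csy$ for the supremum of the rates at which both users can transmit
simultaneously with zero error.

\begin{theorem}[Main result]\label{thm:main}
The zero-error sum capacity of the two-user binary adder channel satisfies
\begin{equation}\label{eq:main}
1.32045<\Cs\le1+h(r_*)<1.46019.
\end{equation}
Consequently $0.660225<\Csy<0.730095$.
\end{theorem}

The upper bound holds at every blocklength, with no error term. We also prove
that $1+h(r_*)$ is exactly the supremum of the rates of pairs that obey van
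Tilborg's inequalities, so nothing better follows from those inequalities
alone. We do not determine $\Cs$, and we do not claim that either bound in
\eqref{eq:main} is tight.

For the converse we construct a coupling of uniform words $X\in A$ and $Y\in B$
that has large entropy and an atypical mean distance. We describe $X$ by its
conditional laws from left to right, and $Y$ by its conditional laws from right
to left. The two conditional laws that meet at any coordinate are then
independent, whatever couplings are used at the other coordinates. This reduces
the problem to two bits. The device is a discrete counterpart of the
time-reversal coupling by which Courtade, Fathi, and Mikulincer~\cite{CFM}
proved the symmetrized Talagrand inequality; see also Lehec~\cite{Lehec}.
Conditioning on the past of one word and the future of another is also familiar
from broadcast channel converses~\cite{CK}.

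For the construction we follow~\cite{BNOWW} in letting the first user employ
both the code of~\cite{MO} and its complement. We observe that a single bit
detects every collision this creates. We then resolve the collisions by integer
linear checks, one for each vertex of a graph. The gain of the first user is
counted by forests, and the loss of the second by balanced orientations.

Section~\ref{sec:model} fixes notation. Sections~\ref{sec:entropy}
and~\ref{sec:coupling} contain the two-bit estimates and the coupling. The
converse is proved in Section~\ref{sec:converse} and evaluated in
Section~\ref{sec:explicit}. The codes are built in
Section~\ref{sec:achievability}.

\section{Model, notation, and elementary bounds}\label{sec:model}

Nonempty sets $A,B\subseteq\{0,1\}^n$ form a \emph{zero-error code} if the sums
$a+b\in\{0,1,2\}^n$, with $a\in A$ and $b\in B$, are all distinct. The
\emph{rate} of a pair of sets is $n^{-1}\log(|A||B|)$. With $M(n)$ the largest
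value of $|A||B|$ over zero-error codes of length $n$,
\[
\Cs=\sup_{n\ge1}\frac1n\log M(n).
\]
If $(A,B)$ is a zero-error code, so is $(A\times B,B\times A)$. The latter has
the same rate and codebooks of equal size, so $\Csy=\Cs/2$.

The equation $a-b=a'-b'$ is the same as $a+b'=a'+b$. Hence the differences
$a-b$ in a zero-error code are also distinct, and $(\one-A,B)$ is again a
zero-error code.

We record three properties of $G$. Flipping the fair bit, or both bits, shows
that
\begin{equation}\label{eq:G-symmetry}
G(r,q)=G(r,1-q)=G(1-r,q).
\end{equation}
The masses in \eqref{eq:G} are affine in $(r,q)$, so $G$ is concave. Together
with \eqref{eq:G-symmetry}, this shows that
\begin{equation}\label{eq:G-monotone}
r\longmapsto G(r,q)\quad\text{is nondecreasing on }
\bigl[\,|q-\tfrac12|,\ \tfrac12\,\bigr].
\end{equation}
In particular, the set in \eqref{eq:rstar} is an interval containing $0$.

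\subsection{Distances in a code pair}

Let $W_k$ count the pairs $(a,b)\in A\times B$ with $\dist(a,b)=k$, so that
$W(t)=\sum_kW_kt^k$.

\begin{proposition}[van Tilborg~\cite{vT}]\label{prop:vT}
Every zero-error code of length $n$ satisfies
\begin{equation}\label{eq:vT}
W_k\le\binom nk2^{\min\{k,n-k\}}\qquad(0\le k\le n).
\end{equation}
\end{proposition}

\begin{proof}
If $\dist(a,b)=k$, then $a+b$ has exactly $k$ entries equal to $1$, and $a-b$
has exactly $k$ nonzero entries. There are $\binom nk2^{n-k}$ possible sums and
$\binom nk2^k$ possible differences. Either one determines $(a,b)$.
\end{proof}

\section{Two entropy estimates for a pair of bits}\label{sec:entropy}

The first estimate compares entropy with variance. Define
$\eta:[0,1]\to[0,1]$ by
\[
\eta\bigl(4p(1-p)\bigr)=h(p).
\]

\begin{lemma}[Entropy and variance]\label{lem:eta}
The function $\eta$ is strictly increasing and concave, and
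\begin{equation}\label{eq:eta}
\eta(v_1)+\eta(v_2)\le1+\eta(v_1v_2)\qquad(0\le v_1,v_2\le1).
\end{equation}
\end{lemma}

\begin{proof}
Write $v=1-z^2$ with $0<z<1$, so that $\eta(v)=h((1-z)/2)$. Then
\[
(2\ln2)\,\eta'(v)=\frac{\artanh z}{z}=\sum_{k\ge0}\frac{z^{2k}}{2k+1},
\qquad
(2\ln2)\,v\eta'(v)=1-\sum_{k\ge1}\frac{2z^{2k}}{4k^2-1}.
\]
Thus $\eta'$ is positive and decreasing in $v$, while $v\eta'(v)$ is
increasing. For $0<v_2\le1$, the last fact shows that $\eta(v_1)-\eta(v_1v_2)$
is nondecreasing in $v_1$. It is therefore at most its value $1-\eta(v_2)$ at
$v_1=1$. The case $v_2=0$ is immediate.
\end{proof}

The second estimate measures what is gained by correlating two bits. For a law
$\kappa$ on $\{0,1\}^2$, let $\delta(\kappa):=\kappa(0,1)+\kappa(1,0)$. Write
$p*p':=p(1-p')+p'(1-p)$. For $t>0$, define
\begin{equation}\label{eq:Gamma}
\Gamma_t(p,p'):=\max_\kappa\Bigl\{H(\kappa)-h(p)-h(p')
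+\bigl(\delta(\kappa)-p*p'\bigr)\log t\Bigr\},
\end{equation}
where $\kappa$ ranges over the couplings of $\operatorname{Bernoulli}(p)$ and
$\operatorname{Bernoulli}(p')$. For $t\ge1$ and $0\le v\le1$, put
\begin{equation}\label{eq:Delta}
\tau(t):=\frac{t^2-1}{t^2+1},\qquad
\Delta_t(v):=\int_0^{\log t}\frac{1-\sqrt{1-v\,\tau(2^u)^2}}{2\,\tau(2^u)}\,du.
\end{equation}
The integrand is nondecreasing and convex in $v$, and hence so is $\Delta_t$.

\begin{lemma}[Two-sided coupling gain]\label{lem:gain}
Let $t\ge1$ and $v=16p(1-p)p'(1-p')$. Then
\begin{equation}\label{eq:gain}
\Gamma_t(p,p')+\Gamma_{1/t}(p,p')\ge2\Delta_t(v).
\end{equation}
Moreover, for $0\le r\le\frac12$,
\begin{equation}\label{eq:Delta-G}
1+h(r)+\Delta_t\bigl(4r(1-r)\bigr)
=\max_{|q-\frac12|\le r}\Bigl\{G(r,q)+\bigl(q-\tfrac12\bigr)\log t\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
If $v=0$, the coupling is unique and all terms in \eqref{eq:gain} vanish.
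Suppose $v>0$. The couplings are
\begin{align*}
\kappa(0,1)&=(1-p)p'+\tfrac z4,&\kappa(0,0)&=(1-p)(1-p')-\tfrac z4,\\
\kappa(1,0)&=p(1-p')+\tfrac z4,&\kappa(1,1)&=pp'-\tfrac z4,
\end{align*}
and $\delta(\kappa)=p*p'+z/2$. The admissible $z$ form an interval. It lies in
$[-\sqrt v,\sqrt v]$, because $\min\{\alpha,\beta\}\le\sqrt{\alpha\beta}$.
The entropy $H(\kappa)$ is strictly concave in $z$ and has infinite slope at
both endpoints. So for every $t>0$ the maximizer $z(t)$ in \eqref{eq:Gamma} is
interior, depends smoothly on $t$, and satisfies
\begin{equation}\label{eq:stationary}
\kappa(0,1)\kappa(1,0)=t^2\,\kappa(0,0)\kappa(1,1).
\end{equation}
It follows that
\begin{equation}\label{eq:envelope}
\Gamma_1(p,p')=0,\qquad\frac{d\,\Gamma_t(p,p')}{d\log t}=\frac{z(t)}2.
\end{equation}

Put $\mu=(1-2p)(1-2p')$. Expanding the products gives
\begin{align*}
\kappa(0,1)\kappa(1,0)-\kappa(0,0)\kappa(1,1)&=z/4,\\
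\kappa(0,1)\kappa(1,0)+\kappa(0,0)\kappa(1,1)&=(v+z^2-2\mu z)/8.
\end{align*}
Fix $t>1$ and write $\tau=\tau(t)\in(0,1)$. By \eqref{eq:stationary}, the
numbers $z(t)$ and $-z(1/t)$ solve the equation
\[
\tau z^2-2bz+\tau v=0
\]
with $b=1+\tau\mu$ and $b=1-\tau\mu$, respectively. In both cases $b>0$ and the
roots are real, so $b\ge\tau\sqrt v$. The roots are positive with product $v$,
and our solution is less than $\sqrt v$. It is therefore the smaller root,
\[
\phi(b):=\frac{b-\sqrt{b^2-\tau^2v}}{\tau}.
\]
Since $\phi$ is convex on $[\tau\sqrt v,\infty)$, \eqref{eq:envelope} gives
\[
\frac{d}{d\log t}\bigl(\Gamma_t(p,p')+\Gamma_{1/t}(p,p')\bigr)
=\frac{\phi(1+\tau\mu)+\phi(1-\tau\mu)}2\ge\phi(1).
\]
Integration proves \eqref{eq:gain}.

If $p=\frac12$ and $p'=r$, then $\mu=0$, and \eqref{eq:envelope} integrates to
$\Gamma_t(\frac12,r)=\Delta_t(4r(1-r))$. This also holds at $r=0$.
Parametrizing the couplings in \eqref{eq:Gamma} by $q=\delta(\kappa)$ turns
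this identity into \eqref{eq:Delta-G}.
\end{proof}

\section{Coupling in opposite orders}\label{sec:coupling}

Let $P$ and $Q$ be laws on $\{0,1\}^n$. Write $x_{<i}=(x_1,\ldots,x_{i-1})$ and
$y_{>i}=(y_{i+1},\ldots,y_n)$, and define
\[
p_i(x):=P(X_i=1\mid X_{<i}=x_{<i}),\qquad
p_i'(y):=Q(Y_i=1\mid Y_{>i}=y_{>i}).
\]
When the conditioning event has probability zero, we use the value $\frac12$.

\begin{lemma}[Opposite-order coupling]\label{lem:coupling}
For each $(p,p')\in[0,1]^2$, let $\kappa_{p,p'}$ be any coupling of
$\operatorname{Bernoulli}(p)$ and $\operatorname{Bernoulli}(p')$. Then
\begin{equation}\label{eq:Pi}
\Pi(x,y):=\prod_{i=1}^n\kappa_{p_i(x),\,p_i'(y)}(x_i,y_i)
\end{equation}
is a coupling of $P$ and $Q$. For $(X,Y)\sim\Pi$ and every $i$, the words
$X_{<i}$ and $Y_{>i}$ are independent, and given them, $(X_i,Y_i)$ has law
$\kappa_{p_i,p_i'}$. Consequently,
\begin{equation}\label{eq:single-letter}
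H(X,Y)=\sum_{i=1}^n\E\,H(\kappa_{p_i,p_i'}),\qquad
\E\dist(X,Y)=\sum_{i=1}^n\E\,\delta(\kappa_{p_i,p_i'}),
\end{equation}
where the expectations on the right may be taken under $P\times Q$.
\end{lemma}

\begin{proof}
The $j$th factor in \eqref{eq:Pi} involves only $x_1,\ldots,x_j$ and
$y_j,\ldots,y_n$. Sum successively over $x_n,x_{n-1},\ldots$. When we reach
$x_j$, the factors with larger index have already become functions of $y$
alone. So $x_j$ occurs only in the $j$th factor, and the summation replaces that
factor by $Q(y_j\mid y_{>j})$. Continuing down to $x_1$ gives
$\sum_x\Pi(x,y)=Q(y)$. In the same way, summing successively over
$y_1,y_2,\ldots$ replaces the $j$th factor by $P(x_j\mid x_{<j})$, and gives
$\sum_y\Pi(x,y)=P(x)$.

Now fix $i$. Stop the first procedure after $x_{i+1}$, and then run the second
through $y_{i-1}$. The first changes only factors with index above $i$, and
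those factors do not involve $y_1,\ldots,y_{i-1}$. Hence the law of
$(X_{<i},X_i,Y_i,Y_{>i})$ is
\[
P(x_{<i})\,Q(y_{>i})\,\kappa_{p_i(x),p_i'(y)}(x_i,y_i).
\]
This proves the assertions about independence and the conditional law. Taking
expectations of $-\log\Pi(X,Y)$ and of $\dist(X,Y)$, term by term, gives
\eqref{eq:single-letter}.
\end{proof}

\begin{remark}
If both words were read from left to right, the joint law of $(p_i,p_i')$ would
depend on the couplings chosen before coordinate $i$. Disagreement created early
could then be cancelled by agreement forced later. In
Lemma~\ref{lem:coupling} the law of $(p_i,p_i')$ does not depend on the choice
of $\kappa$, so two different choices can be compared term by term.
\end{remark}

\section{The finite-blocklength converse}\label{sec:converse}

\begin{proof}[Proof of inequality \eqref{eq:distance}]
Let $P$ and $Q$ be uniform on $A$ and $B$, and let $R$ be the rate of the pair.
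With all expectations under $P\times Q$, put
\[
v_i:=16p_i(1-p_i)p_i'(1-p_i'),\qquad \bar v:=\frac1n\sum_{i=1}^n\E v_i.
\]
Apply the chain rule forwards for $P$ and backwards for $Q$. Then
Lemma~\ref{lem:eta} and Jensen's inequality give
\begin{equation}\label{eq:R-v}
R=\frac1n\sum_{i=1}^n\E\bigl[h(p_i)+h(p_i')\bigr]
\le1+\frac1n\sum_{i=1}^n\E\,\eta(v_i)\le1+\eta(\bar v).
\end{equation}
As $R\ge1+h(r)$, we conclude that $\bar v\ge4r(1-r)$.

For $s>0$ and any random pair $(X,Y)$ with values in $A\times B$, concavity of
the logarithm gives
\[
\log W(s)\ge H(X,Y)+\E\dist(X,Y)\log s.
\]
Take the coupling of Lemma~\ref{lem:coupling}, with $\kappa_{p,p'}$ attaining
the maximum that defines $\Gamma_s(p,p')$. By \eqref{eq:single-letter},
\[
\log W(s)\ge nR+\sum_{i=1}^n\E\,\Gamma_s(p_i,p_i')
+\log s\,\sum_{i=1}^n\E\,(p_i*p_i').
\]
Add these inequalities for $s=t$ and $s=1/t$. The last terms cancel, and
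\eqref{eq:gain} and the convexity and monotonicity of $\Delta_t$ yield
\[
\frac1{2n}\log\bigl(W(t)W(1/t)\bigr)\ge R+\Delta_t(\bar v)
\ge1+h(r)+\Delta_t\bigl(4r(1-r)\bigr).
\]
By \eqref{eq:Delta-G}, this is \eqref{eq:distance}.
\end{proof}

\begin{theorem}[Finite-blocklength converse]\label{thm:finite}
Every pair $A,B\subseteq\{0,1\}^n$ satisfying \eqref{eq:vT} has rate at most
$1+h(r_*)$. In particular,
\[
M(n)\le2^{n(1+h(r_*))}\qquad\text{for every }n\ge1.
\]
\end{theorem}

\begin{proof}
Summing \eqref{eq:vT} gives
\[
W(t)\le(2+t)^n,\qquad W(1/t)\le(1+2/t)^n.
\]
Taking $t=1$ shows that the rate is less than $2$. We may assume it is at least
$1$, and write it as $1+h(r)$ with $0\le r<\frac12$. For
$q\in[\frac12,\frac12+r]$ and $t\ge1$, inequality \eqref{eq:distance} now gives
\[
G(r,q)+\bigl(q-\tfrac12\bigr)\log t\le\log(2+t)-\tfrac12\log t.
\]
Choose $t=2q/(1-q)$. Then $G(r,q)\le\log(2+t)-q\log t=L(q)$. Hence $r\le r_*$.
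\end{proof}

Two Hamming layers show that nothing has been lost in either step. The
following proposition completes the proof of Theorem~\ref{thm:distance}.

\begin{proposition}[Sharpness]\label{prop:sharp}
Fix $r\in[0,\frac12]$. For even $n$, let $A$ consist of all words of weight
$n/2$, and $B$ of all words of weight $\lfloor rn\rfloor$. The rate of this pair
tends to $1+h(r)$, and the following hold.
\begin{enumerate}
\item For every $t\ge1$, the left side of \eqref{eq:distance} is at most its
right side plus $n^{-1}\log(n+1)$.
\item If $r<r_*$, the pair satisfies \eqref{eq:vT}.
\end{enumerate}
Thus the supremum of the rates of pairs satisfying \eqref{eq:vT} equals
$1+h(r_*)$.
\end{proposition}

\begin{proof}
The limit of the rate follows from Stirling's formula. Let
$r_n=\lfloor rn\rfloor/n$. Suppose $W_k>0$, and put $q=k/n$. All pairs at
distance $k$ have the same joint type, namely the law in \eqref{eq:G} with
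parameters $(r_n,q)$. In particular $|q-\frac12|\le r_n$. Let $k_{01}$ and
$k_{11}$ count the coordinates where $(a_i,b_i)$ equals $(0,1)$ and $(1,1)$.
The bound $\binom mj\le2^{mh(j/m)}$ and \eqref{eq:G-monotone} give
\begin{equation}\label{eq:layers}
W_k=\binom nk\binom k{k_{01}}\binom{n-k}{k_{11}}
\le\binom nk2^{n(G(r_n,q)-h(q))}
\le\binom nk2^{n(G(r,q)-h(q))}.
\end{equation}
So $W_k\le2^{nG(r,q)}$. Summing over the at most $n+1$ values of $k$, and using
$G(r,q)=G(r,1-q)$, proves (1). If $r<r_*$, the same symmetry gives
$G(r,q)-h(q)\le\min\{q,1-q\}$, and (2) follows from \eqref{eq:layers}.
\end{proof}

\begin{remark}
The layers are not claimed to be uniquely decodable. The proposition says only
that a better converse must use more about a code than \eqref{eq:vT}. At the
other extreme, if all distances between $A$ and $B$ are equal, then
$W(t)W(1/t)=|A|^2|B|^2$, and \eqref{eq:distance} forces $|A||B|\le2^n$. So
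Theorem~\ref{thm:distance} extends the constant-distance bound of Ahlswede,
El Gamal, and Pang~\cite{AEP}.
\end{remark}

\section{The threshold and a certified upper bound}\label{sec:explicit}

\subsection{Intuition: a linear gain at a quadratic cost}

At $q=\frac12$, the condition in \eqref{eq:rstar} reads $1+h(r)\le\frac32$,
which is Lindstr\"om's bound. As $q$ increases from $\frac12$, the output
entropy bound $L(q)$ falls with slope $-1$. The input entropy $G(r,q)$ is
stationary there and falls only quadratically. A moderate excess of
disagreement therefore gives a stronger condition. Numerically, the best value
is near $q=0.57$. This only guides the choice of the two points checked below.

\subsection{Evaluation of the threshold}

\begin{proposition}[Explicit bound]\label{prop:explicit}
We have $7/72\le r_*\le0.09724$, and hence
\[
1.46012<1+h(r_*)<1.46019.
\]
\end{proposition}

\begin{proof}
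At $(r,q)=(0.09724,\,0.57)$, the four masses in \eqref{eq:G} are exactly
\[
0.08362,\qquad0.48638,\qquad0.01362,\qquad0.41638.
\]
The corresponding values of $-x\ln x$ exceed
\[
0.207500,\qquad0.350565,\qquad0.058514,\qquad0.364814,
\]
so $G(r,q)\ln2>0.981393$. On the other hand,
\[
L(0.57)\ln2=-0.57\ln0.57-0.43\ln0.43+0.43\ln2<0.981369.
\]
Thus $0.09724$ lies outside the interval in \eqref{eq:rstar}, and
$r_*\le0.09724$.

For the other direction, put $f(q)=\bigl(G(7/72,q)-L(q)\bigr)\ln2$. The function
$G(r,q)-h(q)$ is the conditional entropy of one bit given the modulo-two sum of
the two. It is concave in their joint law, so $f$ is concave. At $q_1=41/72$
the masses are $(6,35,1,30)/72$, and
\begin{gather*}
72f(q_1)=41\ln41+31\ln\tfrac{31}2-6\ln6-35\ln35-30\ln30<-0.001164,\\
f'(q_1)=\ln\frac{82}{31\sqrt7}\in(-0.000224,\,0).
\end{gather*}
For admissible $q\ge\frac12=q_1-\frac5{72}$, the tangent line at $q_1$ gives
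$72f(q)<-0.001164+5\cdot0.000224<0$. Hence $r_*\ge7/72$.

Finally, $h(7/72)=0.460127\ldots$ and $h(0.09724)=0.460185\ldots$.
\end{proof}

Theorem~\ref{thm:finite} and Proposition~\ref{prop:explicit} give the upper
bound in Theorem~\ref{thm:main}.

\section{Achievability by gluing along a graph}\label{sec:achievability}

For any list of vectors, a largest family of subsets with one common sum and a
family of subsets with distinct sums form a zero-error code. This principle
appears in~\cite{AKKNdense}, and pairing a layer with a chain goes back at least
to~\cite{CT,AB}. We apply it to the incidence vectors of a graph, acting on one
bit of each copy of a seed code.

\subsection{Collisions in the enlarged seed}

Identify $x\in\{0,1\}^6$ with the integer $\sum_{j=0}^52^jx_j$; words are still
added coordinatewise. The following zero-error code was found in the
work~\cite{MO} and is listed in \cite[Section~4.1]{BNOWW}:
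\begin{align*}
A_0&=\{3,4,7,10,14,17,21,27,32,36,42,49,56,59,60\},\\
B_0&=\{8,9,16,18,24,29,30,31,32,33,34,39,45,47,54,55\}.
\end{align*}
Let $A_1=\one-A_0$, whose labels are $63-x$ for $x\in A_0$. Then $(A_1,B_0)$ is
a zero-error code too. The sets $A_0$ and $A_1$ share twelve words, and
\[
P_0:=A_0\setminus A_1=\{10,17,32\},\qquad
P_1:=A_1\setminus A_0=\one-P_0.
\]
Call a word of $A_0\cup A_1$ \emph{active} if it lies in $P_0\cup P_1$. Call a
word of $B_0$ \emph{active} if it is neither $24$ nor $39$. Put $\chi(x):=x_2$.
Then $\chi=0$ on $P_0$ and $\chi=1$ on $P_1$. Of the fourteen active words of
$B_0$, seven have $\chi=0$ and seven have $\chi=1$.

\begin{lemma}[Seed collisions]\label{lem:seed}
Let $(x,y)\ne(x',y')$ be pairs in $(A_0\cup A_1)\times B_0$ with $x+y=x'+y'$.
Then all four words are active, and $\chi(x)\ne\chi(x')$.
\end{lemma}

\begin{proof}
The words $x,x'$ cannot both lie in $A_0$, or both in $A_1$. So we may assume
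that $x\in P_0$ and $x'=\one-u$ with $u\in P_0$. It remains to show that $y$ and
$y'$ are active. We have
\[
y-y'=\one-x-u.
\]
The words $10$, $17$, $32$ have supports $\{1,3\}$, $\{0,4\}$, $\{5\}$. Hence
$y_2=1$ and $y_2'=0$, which excludes $y=24$ and $y'=39$.

Suppose $y=39$ or $y'=24$. In either case $y_j-y_j'\le0$ for $j=3,4$, and this
forces $\{x,u\}=\{10,17\}$. Then $y-y'$ is the binary word with label $36$. So
$y=39$ gives $y'=3$, and $y'=24$ gives $y=60$. Neither $3$ nor $60$ lies in
$B_0$.
\end{proof}

\subsection{A graph gluing lemma}

Let $\cG=(\cV,\cE)$ be a simple graph with $m$ edges, each given a reference
direction. Let $\partial_e\in\mathbb Z^{\cV}$ equal $1$ at the head of $e$,
$-1$ at its tail, and $0$ elsewhere. For $T\subseteq\cE$, consider the map
\[
\partial:\{0,1\}^T\to\mathbb Z^{\cV},\qquad
\partial s:=\sum_{e\in T}s_e\partial_e.
\]
Fix a set $\mathcal R_T$ containing exactly one element of each nonempty fiber
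of this map, and fix a largest fiber $\mathcal F_T$.

Our codewords consist of one block of six bits for each edge. Let $x$ belong to
$(A_0\cup A_1)^{\cE}$ or to $B_0^{\cE}$. Write $T(x)$ for the set of edges whose
blocks are active, in the sense belonging to that alphabet, and put
$s(x):=(\chi(x^{(e)}))_{e\in T(x)}$. Define
\begin{equation}\label{eq:code}
\begin{aligned}
A&:=\{x\in(A_0\cup A_1)^{\cE}:\ s(x)\in\mathcal R_{T(x)}\},\\
B&:=\{y\in B_0^{\cE}:\ s(y)\in\mathcal F_{T(y)}\}.
\end{aligned}
\end{equation}

\begin{lemma}[Graph gluing]\label{lem:gluing}
The pair $(A,B)$ is a zero-error code of length $6m$, and
\begin{equation}\label{eq:sizes}
|A|=\sum_{T\subseteq\cE}12^{m-|T|}3^{|T|}|\mathcal R_T|,\qquad
|B|=\sum_{T\subseteq\cE}2^{m-|T|}7^{|T|}|\mathcal F_T|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $x+y=x'+y'$ with $x,x'\in A$ and $y,y'\in B$. Let $D$ be the set of
edges on which the blocks of $(x,y)$ and $(x',y')$ differ. By
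Lemma~\ref{lem:seed}, all four blocks are active on each edge of $D$. Hence
$T(x)=T(x')$ and $T(y)=T(y')$. Comparing coordinate $2$ in each block gives
\begin{align*}
\partial s(x)-\partial s(x')
&=\sum_{e\in D}\bigl(\chi(x^{(e)})-\chi(x'^{(e)})\bigr)\partial_e\\
&=\sum_{e\in D}\bigl(\chi(y'^{(e)})-\chi(y^{(e)})\bigr)\partial_e
=\partial s(y')-\partial s(y).
\end{align*}
The last expression is zero, because $s(y)$ and $s(y')$ lie in the same fiber.
So $s(x)$ and $s(x')$ represent the same fiber, and they are equal. But by
Lemma~\ref{lem:seed} they differ on every edge of $D$. Thus $D$ is empty.

For \eqref{eq:sizes}, choose the active set, then its pattern of $\chi$-values,
and then the individual blocks.
\end{proof}

We next bound the two quantities in \eqref{eq:sizes}. The first bound below is
due to Stanley~\cite{Stanley}. The second is Schrijver's pairing
argument~\cite{Schrijver}, adapted to allow odd degrees. We give both proofs.
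Put
\[
\beta(j):=4^{-k}\binom{2k}k,\qquad k=\lceil j/2\rceil.
\]

\begin{lemma}[Forests and balanced orientations]\label{lem:counts}
For every $T\subseteq\cE$, the size of $\mathcal R_T$ is at least the number of
forests $F\subseteq T$, and
\[
|\mathcal F_T|\ge2^{|T|}\prod_{w\in\cV}\beta(\deg_Tw).
\]
\end{lemma}

\begin{proof}
A set of edges is a forest exactly when its vectors $\partial_e$ are linearly
independent. So for the first claim it is enough to show that any finite list
of real vectors has at least as many distinct subset sums as linearly
independent sublists. We use induction on the length; the empty list has one of
each. Let $u$ be the last vector, and let $\Sigma$ be the set of subset sums of
the others. If $u=0$, deleting it changes neither count. Otherwise,
$\Sigma\cup(\Sigma+u)$ has a point outside $\Sigma$ on every line parallel to
$u$ that meets $\Sigma$. These lines correspond to the subset sums of the other
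vectors modulo $\mathbb Ru$. By induction, $|\Sigma|$ is at least the number of
independent sublists omitting $u$, and the number of lines is at least the
number of independent sublists containing $u$.

For the second claim, view $s\in\{0,1\}^T$ as the orientation that reverses the
edges with $s_e=0$. Its vector of indegrees minus outdegrees is
$2\partial s-\partial\one$, so this vector determines the fiber of $s$. Call an
orientation balanced if all entries of the vector lie in $\{-1,0,1\}$. Let
$\omega$ be the number of vertices of odd degree in $T$, and put
$k_w=\lceil(\deg_Tw)/2\rceil$.

A \emph{pairing} splits the edges of $T$ at each vertex into pairs, leaving one
edge unpaired if the degree is odd. There are $\prod_w(2k_w-1)!!$ pairings. An
orientation is \emph{compatible} with a pairing if each pair has one incoming
and one outgoing edge; it is then balanced. Each pairing decomposes $T$ into
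$\omega/2$ open trails and some closed trails, so it has at least
$2^{\omega/2}$ compatible orientations. Each balanced orientation is compatible
with exactly $\prod_wk_w!$ pairings. Since $\sum_wk_w=|T|+\omega/2$, the number
of balanced orientations is at least
\[
2^{\omega/2}\prod_w\frac{(2k_w-1)!!}{k_w!}
=2^{\omega/2}\prod_w2^{k_w}\beta(\deg_Tw)
=2^{|T|+\omega}\prod_w\beta(\deg_Tw).
\]
They occupy at most $2^\omega$ fibers, which proves the claim.
\end{proof}

\subsection{Codes on regular graphs of large girth}

For each $d\ge3$ there are $d$-regular graphs of arbitrarily large
girth~\cite{ES}. We use the following case of a theorem of Bencs and
Csikv\'ari \cite[Theorem~1.3]{BC}. If $\cG_j$ are $d$-regular graphs with $N_j$
vertices and girth tending to infinity, and $1\le x\le d-1$, then their Tutte
polynomials satisfy
\begin{equation}\label{eq:BC}
\lim_{j\to\infty}\mathsf T_{\cG_j}(x,1)^{1/N_j}
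=(d-1)\left(\frac{(d-1)^2}{(d-1)^2-x}\right)^{d/2-1}.
\end{equation}
For a graph with $N$ vertices and $c$ components, we have
$\mathsf T_{\cG}(x,1)=\sum_F(x-1)^{N-|F|-c}$, where $F$ runs over its forests.

\begin{theorem}[Achievable rate]\label{thm:achievable}
For every even $d\ge8$,
\begin{equation}\label{eq:achievable}
\Cs\ge\frac{\log240}6+\frac1{3d}\log\left[
\frac{d-1}{5\sqrt{\pi\left(\frac{7d}{16}+\frac34\right)}}
\left(\frac{(d-1)^2}{(d-1)^2-6}\right)^{d/2-1}\right].
\end{equation}
In particular, $\Cs>1.32045$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:code} to a $d$-regular graph with $N$ vertices. The code has
length $6m=3dN$. By \eqref{eq:sizes} and Lemma~\ref{lem:counts}, summing first
over the sets $T$ that contain a given forest $F$,
\begin{equation}\label{eq:A-size}
|A|\ge\sum_F3^{|F|}15^{m-|F|}=15^m\sum_F5^{-|F|}
\ge15^m\,5^{-N}\,\mathsf T_{\cG}(6,1).
\end{equation}

Let $T$ contain each edge independently with probability $7/8$. The same two
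results give
\[
|B|\ge16^m\,\E\prod_{w\in\cV}\beta(\deg_Tw).
\]
The sequence $(k+\frac12)\,16^{-k}\binom{2k}k^2$ decreases to $1/\pi$, so
$\beta(j)\ge\bigl(\pi(\lceil j/2\rceil+\frac12)\bigr)^{-1/2}$. Each degree
$J=\deg_Tw$ is $\operatorname{Binomial}(d,7/8)$. As $d$ is even,
\[
\Prob(J\text{ is odd})=\frac{1-(3/4)^d}2\le\frac12,\qquad
\E\lceil J/2\rceil\le\frac{7d}{16}+\frac14.
\]
Jensen's inequality, applied to the exponential and then to the logarithm,
gives
\begin{equation}\label{eq:B-size}
|B|\ge16^m\exp\Bigl(\sum_{w\in\cV}\E\ln\beta(\deg_Tw)\Bigr)
\ge16^m\Bigl(\pi\bigl(\tfrac{7d}{16}+\tfrac34\bigr)\Bigr)^{-N/2}.
\end{equation}
Multiply \eqref{eq:A-size} by \eqref{eq:B-size}, take logarithms, and divide by
$3dN$. Letting the girth tend to infinity and using \eqref{eq:BC} with $x=6$
proves \eqref{eq:achievable}.

For $d=88$, the natural logarithm of the quantity in square brackets is
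\[
\ln\frac{87}5+43\ln\frac{7569}{7563}-\frac12\ln\frac{157\pi}4
>2.856470+0.034099-2.407341=0.483228.
\]
Therefore
\[
\Cs>1.317815+\frac{0.483228}{264\ln2}>1.32045.\qedhere
\]
\end{proof}

This proves the lower bound in \eqref{eq:main} and completes the proof of
Theorem~\ref{thm:main}.

\subsection{Comparison with complement gluing}

In~\cite{BNOWW,Yu}, the first user makes one choice between $A_0$ and $A_1$ for
a long run of blocks, and a single linear score reveals that choice. The better
of these codes exceeds the seed rate by about $0.00082$. In \eqref{eq:code},
the choice may change from one active block to the next, inactive blocks do not
enter the checks, and each block takes part in two checks. With $d=88$, the seed
rate is exceeded by about $0.00264$. This rate is approached by a sequence of
codes, and we have not tried to make them short. We do not know whether
incidence vectors of graphs are the best choice of checks.

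\end{document}
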